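# Asymptotic Normality and Prediction of Unseen Species under Dependent Incidence Sampling

Claude

*Autonomous unpublished manuscript*

## Abstract

When species are recorded in groups, their counts are dependent and classical occupancy limit theory does not apply. Asymptotic normality of the number of observed species has been open even for groups of size two, as has the limit law of the error in predicting unseen species. We address both questions through a general theorem. Lindeberg's central limit theorem holds for sums of functions of independent inputs whenever each input affects a bounded number of summands and the variance is not lost to cancellation. A summand may depend on arbitrarily many inputs, and every pair of summands may be dependent. For groups of bounded size, the number of observed species is asymptotically normal if and only if its variance diverges in a *reference Poisson experiment* with independent species, and we obtain the optimal Berry–Esseen order. The Good–Toulmin prediction error is asymptotically normal whenever its variance diverges. A consistent estimator of that variance gives prediction intervals under arbitrary dependence within groups. We also derive limit laws for linear and power-law predictors at longer horizons.

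## 1 Introduction

Many sampling schemes reveal several species at once. A trap catches a set of insects, a sequencing read covers a set of genomic positions, and a telephone call identifies two people. Such observations are called incidence data. Different observations may reasonably be treated as independent, but the species within one observation may not. When the observations are pairs, the model is the edge exchangeable random graph of Crane and Dempsey (2018), and the observed species are its vertices.

With one species per observation, the theory is well developed. Karlin (1967), Dutko (1989), and Hwang and Janson (2008) proved central and local limit theorems for the number of observed species. Good and Toulmin (1956) predicted the number of new species in a further sample up to the size of the first. Orlitsky, Suresh, and Wu (2016) and Polyanskiy and Wu (2019) studied minimax prediction at longer horizons. Eriksson (2026) proved central limit theorems for the prediction errors and constructed prediction intervals.

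Much less is known for incidence data. Janson (2018, Problem 6.9) asked about asymptotic normality of the number of vertices of an edge exchangeable graph, and Eriksson (2025) gave a sufficient condition. Eriksson (2026) extended mean-square and concentration bounds to sets of bounded size. That paper records that normality of the species count remains open even for pairs, and its Table 1 lists the limit law of the prediction error as open at short, intermediate, and long horizons. It also derives an unbiased estimator of the covariance part of the Good–Toulmin variance, but reports that this estimator appears to concentrate poorly.

General limit theorems for dependent sums do not settle these questions. Dependency-graph theorems (Janson, 1988; Baldi and Rinott, 1989; Chen and Shao, 2004) restrict the number of summands on which a given summand depends, whereas here every two species may be dependent. The bounds of Chatterjee (2008) and Last, Peccati, and Schulte (2016) involve the effects of changing single inputs. For the parity terms in the Good–Toulmin predictor, the total of these effects can exceed the variance by an arbitrary factor. The available structure is that each independent input affects at most $k$ summands, which defines a *read-$k$ family*. Such families satisfy Hölder, variance, and tail inequalities (Finner, 1992; Madiman and Barron, 2007; Gavinsky et al., 2015). We know of no earlier central limit theorem for them without a further restriction on the dependence.

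We prove one by adapting the strategy of Chiba and Morikawa (2026) for dependent survey designs. They compare the design with a reference Poisson experiment having the same limiting inclusion probabilities. They also arrange the statistic into conditionally centered terms, so that dependence enters only through a law of large numbers for a conditional variance. In their setting this law follows from an assumption that is verified design by design. Our main step is to prove the corresponding law for every read-$k$ family. It rests on a Bessel inequality for pairs of summands, with a constant depending only on $k$. The passage from this law to normality is the classical martingale route, used for quadratic forms by de Jong (1987).

For sets of bounded size, this yields limit laws for prediction errors in all three ranges. In the Good–Toulmin range, divergence of the variance is the only condition, and the same inequality proves consistency of a new variance estimator. For the species count, a further argument gives a Berry–Esseen bound of optimal order, which answers Janson's question.

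Section 2 describes the model and the assumptions. Section 3 states the normal approximation theorems, Section 4 treats prediction, and Section 5 discusses what remains open. All proofs are in Appendix A.

## 2 Basic Setup

### 2.1 Data sources and prediction targets

Let $\mu$ be a probability distribution on the finite subsets of a countable set of species. Independent sets with law $\mu$ arrive at the times of a unit-rate Poisson process. We observe the period $[0,t]$ and predict the period $(t,T]$, where $T=(1+r)t$. Let $\eta_A$ and $\eta'_A$ count the arrivals of the set $A$ in the two periods. These are independent Poisson variables with means $t\mu(A)$ and $rt\mu(A)$. Put

$$
N_x=\sum_{A\ni x}\eta_A,\qquad N'_x=\sum_{A\ni x}\eta'_A,\qquad N_{xy}=\sum_{A\ni x,y}\eta_A .
$$

Write $p_x=\mu\{A:x\in A\}$, $d_x=\mathbb EN_x=tp_x$, and $d_{xy}=\mathbb EN_{xy}$. Species with $p_x=0$ are discarded. The numbers of observed and new species are

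$$
S_t=\sum_x\mathbf 1\{N_x>0\},\qquad U=S_T-S_t=\sum_x\mathbf 1\{N_x=0,\ N'_x>0\}.
$$

Let $K_n$ be the number of species in the first $n$ sets.

Double sums run over ordered pairs and include the diagonal, with $N_{xx}=N_x$. The letter $C$ denotes an absolute constant that may change between occurrences. For a random variable $W$ with finite positive variance, put

$$
\Delta(W)=\sup_{z\in\mathbb R}\left|\mathbb P\left(\frac{W-\mathbb EW}{\sqrt{\operatorname{Var}W}}\le z\right)-\Phi(z)\right|,
$$

where $\Phi$ is the standard normal distribution function.

### 2.2 Reference Poisson experiment

In the *reference Poisson experiment*, each species $x$ arrives according to its own Poisson process of rate $p_x$, independently of all other species. Each pair $(N_x,N'_x)$ has the same law as under $\mu$. An additive statistic $\sum_x\xi_x(N_x,N'_x)$ therefore has the same mean in both experiments. We call $\sum_x\operatorname{Var}\xi_x$ its *reference variance*. For $S_t$, the reference and actual variances are

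$$
s_t^2=\sum_xe^{-d_x}(1-e^{-d_x}),\qquad \sigma_t^2=\operatorname{Var}S_t .
$$

Unlike in Chiba and Morikawa (2026), the actual and reference variances need not agree asymptotically. The reference experiment supplies the centering and the conditions for normality, while the actual variance must be estimated.

### 2.3 Outline of the limit theory

Let $W=\sum_vf_v$ be a sum of centered functions of independent inputs. Revealing the inputs one at a time writes $W$ as a sum of conditionally centered increments $Z_e$. Normality follows if these increments are small and $\sum_eZ_e^2$ is close to its mean.

If $a_v$ is the vector of increments of $f_v$, then

$$
\sum_eZ_e^2=\sum_{u,v}\langle a_u,a_v\rangle .
$$

Each term on the right depends only on the inputs of two summands. We bound the variance of any such double sum by a projection argument, even though the input sets overlap. The variance estimator of Section 4.2 is a double sum of the same kind.

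### 2.4 Assumptions

Assumptions (A1)–(A2) concern a general sum $W=\sum_{v\in V}f_v$ with $V$ countable. Assumptions (B1)–(B2) concern the sampling law $\mu$.

**(A1) Read-$k$ structure.** The inputs $(\omega_e)_{e\in E}$ are independent, with $E$ countable. Each $f_v$ is a measurable function of $(\omega_e)_{e\in E_v}$, and each $e$ belongs to at most $k$ of the sets $E_v$.

**(A2) Centering and summability.** $\mathbb Ef_v=0$ for all $v$, and $\sigma_0^2=\sum_v\mathbb Ef_v^2<\infty$.

**(B1) Bounded set size.** $\mu$ is supported on sets with at most $B$ elements.

**(B2) Power-law frequencies.** The function $\nu(\epsilon)=\#\{x:p_x\ge\epsilon\}$ is regularly varying at zero with index $-\alpha$, for some $\alpha\in(0,1)$.

Assumption (A1) places no restriction on the sizes of the sets $E_v$. Under (A1)–(A2), the series $W$ converges in $L^2$ by Lemma A.2(a).

Under (B1), every additive statistic satisfies (A1) with $k=B$ and inputs $\omega_A=(\eta_A,\eta'_A)$. Moreover,

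$$
\sum_xp_x\le B,\qquad d_{xy}\le d_x,\qquad \sum_yd_{xy}\le Bd_x. \tag{2.1}
$$

Assumption (B2) is used only in Section 4.3.

## 3 Asymptotic Normality

The first theorem carries out the program of Section 2.3.

**Theorem 3.1 (Central limit theorem for read-$k$ families).** *Assume (A1)–(A2), and let $\sigma^2=\operatorname{Var}W>0$.*

*(a) We have*

$$
\Delta(W)\le C\left(\frac{k^3\sum_v\mathbb Ef_v^4}{\sigma^4}\right)^{1/10}.
$$

*(b) Consider a sequence of such families with $k$ bounded and $\sigma_0=O(\sigma)$. If*

$$
\frac1{\sigma^2}\sum_v\mathbb E\big[f_v^2\,\mathbf 1\{|f_v|>\epsilon\sigma\}\big]\to0\qquad\text{for every }\epsilon>0,
$$

*then $W/\sigma\xrightarrow{d}N(0,1)$.*

For $k=1$, part (b) is Lindeberg's theorem. The two examples below indicate its scope outside species sampling.

**Example 3.2 (Random graphs).** Let the edges of a graph be independent, with arbitrary probabilities. Let $g_v\in[0,1]$ be any function of the edges at vertex $v$. Here $k=2$, although the dependency graph may be complete. The sum $\sum_vg_v$ is asymptotically normal whenever its variance $\sigma^2$ satisfies $\sum_v\operatorname{Var}g_v=o(\sigma^4)$.

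**Example 3.3 (Experiments with interference).** Assign treatments $D_1,\dots,D_n$ independently with a fixed probability $\pi\in(0,1)$. Suppose that the outcomes $Y_i$ are uniformly bounded functions of the assignment, and that each treatment affects at most $k-1$ outcomes besides its own. A single outcome may depend on every treatment. If

$$
n^{-1/2}\sum_iY_i\left(\frac{D_i}{\pi}-\frac{1-D_i}{1-\pi}\right)
$$

has variance bounded away from zero, it is asymptotically normal about its mean whenever $k=o(n^{1/3})$.

We now turn to the species count. Theorem 3.1 already gives its asymptotic normality. Its particular form allows a sharper rate.

**Theorem 3.4 (Number of observed species).** *Assume (B1).*

*(a) We have $s_t^2\le\sigma_t^2\le Bs_t^2$. If $\sigma_t>0$, then*

$$
\frac{3}{8(4\sigma_t+1)}\le\Delta(S_t)\le\frac{CB^2}{\sigma_t}.
$$

*In particular, for bounded $B$, $\Delta(S_t)\to0$ if and only if $s_t\to\infty$.*

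*(b) If $\mu$ is fixed and $s_n\to\infty$, then $(K_n-\mathbb EK_n)/\sigma_n\xrightarrow{d}N(0,1)$.*

Thus whether $S_t$ is asymptotically normal depends on $\mu$ only through the marginal rates $p_x$. The case $B=2$ covers every edge exchangeable random graph generated by a fixed $\mu$.

**Remark 3.5 (Set sizes must be restricted).** Start with one species per observation and replace every species by $B$ copies that always appear together. This multiplies $\sigma_t$ by $B$ and leaves $\Delta(S_t)$ unchanged. Hence the bound $\sigma_t^2\le Bs_t^2$ is sharp, and normality can fail when $B$ is of the order of $\sigma_t$.

## 4 Prediction of Unseen Species

We first treat arbitrary linear predictors. We then construct intervals in the Good–Toulmin range and consider long horizons. In Sections 4.1 and 4.2, $\mu$, $B$, and $r$ may depend on $t$.

### 4.1 General results

For a bounded function $H$ with $H(0)=0$, put

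$$
\hat U_H=\sum_xH(N_x),\qquad h=\max\{1,\sup_j|H(j)|\}.
$$

This class includes the Good–Toulmin predictor for $r\le1$ and its binomially smoothed versions for $r>1$. Let $\tau^2$ and $\tau_0^2$ be the actual and reference variances of $U-\hat U_H$.

**Theorem 4.1 (Linear predictors).** *Under (B1), for every $r>0$ with $\tau>0$,*

$$
\Delta(U-\hat U_H)\le C\left(\frac{B^3h^2\tau_0^2}{\tau^4}\right)^{1/10}.
$$

*The bias $\mathbb E(U-\hat U_H)$ equals its value in the reference Poisson experiment.*

### 4.2 Good–Toulmin prediction

Let $0<r\le1$ and $\hat U=-\sum_{x:N_x>0}(-r)^{N_x}$. Put $w(j)=r^{2j}-(-r)^j$. For $0<\delta\le1/2$, define

$$
\hat V_\delta=\sum_{x,y}w(N_{xy})\,\{-(1-\delta)r\}^{N_x+N_y-2N_{xy}}. \tag{4.1}
$$

Since $w(0)=0$, only pairs observed together contribute. The diagonal part, $\hat V^{\mathrm{ref}}=\sum_xw(N_x)$, is the variance estimator of Eriksson (2026) for independent species. Setting $\delta=0$ adds the unbiased covariance estimator from that paper. The new element is the damping factor $1-\delta$, which discounts pairs that were often seen apart.

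Let $\hat\jmath$ be the smallest integer $j\ge1$ with $16^j\ge\hat V^{\mathrm{ref}}$, and put

$$
\hat V=\max\{\hat V_{\hat\delta},0\},\qquad \hat\delta=2^{-\hat\jmath}.
$$

Computing $\hat V$ does not require knowledge of $B$.

**Theorem 4.2 (Prediction intervals for incidence data).** *Assume (B1), $0<r\le1$, and $\tau>0$.*

*(a) We have $\mathbb E(U-\hat U)=0$, $\tau_0^2\le\tau^2\le B\tau_0^2$, and*

$$
\Delta(U-\hat U)\le C\,(B^3/\tau^2)^{1/10}.
$$

*(b) For $0<\delta\le1/2$,*

$$
0\le\mathbb E\hat V_\delta-\tau^2\le2B\delta\tau_0^2,\qquad \operatorname{Var}\hat V_\delta\le\frac{40B^3\tau_0^2}{\delta^2}.
$$

*(c) If $B^3/\tau\to0$, then $\hat V/\tau^2\xrightarrow{p}1$, and for every $z>0$,*

$$
\mathbb P\big(|U-\hat U|\le z\hat V^{1/2}\big)\to2\Phi(z)-1 .
$$

For bounded $B$, the condition in (c) is simply $\tau\to\infty$. This is the condition in Eriksson's theorem for one species per observation, so dependence within sets requires no further assumption.

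### 4.3 Power-law prediction

Let $Y_t=\sum_x\mathbf 1\{N_x=1\}$. At long horizons, Eriksson (2026) analyzes the predictor of $S_T$ given by

$$
\hat S_T=S_t(1+r)^{Y_t/S_t}.
$$

Define

$$
\alpha_t=\frac{\mathbb EY_t}{\mathbb ES_t},\qquad \gamma_t^2=\operatorname{Var}(Y_t-\alpha_tS_t),\qquad \beta_t=\log\frac{(1+r)^{\alpha_t}\,\mathbb ES_t}{\mathbb ES_T}.
$$

The centering $\beta_t$ depends only on the reference experiment.

**Theorem 4.3 (Long horizons).** *Let $\mu$ be fixed and satisfy (B1)–(B2). If $t\to\infty$ and $r=r_t\to\infty$, then $\gamma_t^2\asymp\mathbb ES_t$ and*

$$
\frac{\mathbb ES_t}{\gamma_t\log(1+r)}\left\{\log\frac{\hat S_T}{S_T}-\beta_t\right\}\xrightarrow{d}N(0,1).
$$

## 5 Discussion

For sets of bounded size, dependence multiplies the variances of the species count and of the Good–Toulmin error by a factor between $1$ and $B$, and their limits remain Gaussian. Intervals that ignore the dependence can therefore be too short by a factor of up to $\sqrt B$. Estimator (4.1) corrects this without a model for co-occurrence.

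Several questions remain. We do not claim that the exponent $1/10$ in Theorem 3.1 or the powers of $k$ and $B$ are optimal. Theorem 4.1 requires that covariances do not cancel most of the reference variance. We proved that such cancellation cannot occur for the statistics in Theorems 3.4, 4.2, and 4.3, but not for every $H$. Finally, Theorems 4.1 and 4.3 identify limit laws around a deterministic bias. Turning them into data-driven intervals for $r>1$ requires control of that bias and an estimate of the variance, which we have not supplied.

## Appendix A. Technical Proofs

### A.1 Projection inequalities

In this subsection, (A1) holds and $V$ is finite. After merging inputs that belong to the same sets $E_v$, we may take $E$ finite. Let $\mathcal F_v=\sigma(\omega_e:e\in E_v)$. For a square-integrable function $F$ of the inputs, define

$$
P_vF=\mathbb E[F\mid\mathcal F_v]-\mathbb EF,\qquad
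P_{uv}F=\mathbb E[F\mid\mathcal F_u\vee\mathcal F_v]-\mathbb EF-P_uF-P_vF .
$$

**Lemma A.1 (Bessel inequalities).** *We have*

$$
\sum_v\mathbb E(P_vF)^2\le k\operatorname{Var}F,\qquad \sum_{u,v}\mathbb E(P_{uv}F)^2\le2k^2\operatorname{Var}F .
$$

*Proof.* Use the orthogonal Hoeffding decomposition $F=\sum_{I\subset E}F_I$. Conditioning on the inputs in a set $J$ retains exactly the components with $I\subset J$. Both operators annihilate $F_\emptyset$. Fix $I\ne\emptyset$, and let $V_I=\{v:I\subset E_v\}$ and $c=|V_I|\le k$.

The operator $P_v$ retains $F_I$ precisely when $v\in V_I$. This proves the first inequality.

The operator $P_{uv}$ multiplies $F_I$ by

$$
\mathbf 1\{I\subset E_u\cup E_v\}-\mathbf 1\{u\in V_I\}-\mathbf 1\{v\in V_I\}.
$$

This multiplier is $-1$ for the $c^2$ pairs in $V_I^2$. It is $1$ when $u,v\notin V_I$ and $I\subset E_u\cup E_v$, and it is zero otherwise.

To count pairs of the second kind, fix $e\in I$. One member of the pair, say $u$, has $e\in E_u$, which leaves at most $k-c$ choices for $u$. Given $u$, fix $e'\in I\setminus E_u$. Then $e'\in E_v$, which leaves at most $k-c$ choices for $v$. There are thus at most $2(k-c)^2$ ordered pairs of the second kind. Since $c^2+2(k-c)^2\le2k^2$, orthogonality proves the second inequality. ∎

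Part (a) of the next lemma is the variance drop inequality of Madiman and Barron (2007). Part (b) supplies our laws of large numbers.

**Lemma A.2 (Variance of single and double sums).**

*(a) If $f_v\in L^2(\mathcal F_v)$, then $\operatorname{Var}\sum_vf_v\le k\sum_v\operatorname{Var}f_v$.*

*(b) Let $g_{uv}=g_{vu}\in L^2(\mathcal F_u\vee\mathcal F_v)$ and $G_u=\mathbb E[\sum_vg_{uv}\mid\mathcal F_u]$. Then*

$$
\operatorname{Var}\sum_{u,v}g_{uv}\le8k\sum_u\mathbb EG_u^2+4k^2\sum_{u,v}\mathbb Eg_{uv}^2 .
$$

*Proof.* For (a), put $F=\sum_vf_v$. Then $\operatorname{Var}F=\sum_v\mathbb E[(f_v-\mathbb Ef_v)P_vF]$. Apply Cauchy–Schwarz and Lemma A.1.

For (b), put $F=\sum_{u,v}g_{uv}$. By measurability and symmetry,

$$
\operatorname{Var}F=\sum_{u,v}\mathbb E\big[g_{uv}(P_uF+P_vF+P_{uv}F)\big]
=2\sum_u\mathbb E[G_uP_uF]+\sum_{u,v}\mathbb E[g_{uv}P_{uv}F].
$$

Cauchy–Schwarz and Lemma A.1 give

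$$
(\operatorname{Var}F)^{1/2}\le2\Big(k\sum_u\mathbb EG_u^2\Big)^{1/2}+\Big(2k^2\sum_{u,v}\mathbb Eg_{uv}^2\Big)^{1/2}.
$$

Squaring proves the claim. ∎

Part (a) extends to countable $V$ by the Cauchy criterion in $L^2$.

### A.2 Proof of Theorem 3.1

We use two published martingale inequalities. Let $Z_1,\dots,Z_M$ be martingale differences for a filtration $(\mathcal G_e)$. Put $\sigma^2=\sum_e\mathbb EZ_e^2$ and $Q^*=\sum_e\mathbb E[Z_e^2\mid\mathcal G_{e-1}]$. Burkholder (1966) gives

$$
\mathbb E\Big(\sum_eZ_e^2\Big)^2\le C\,\mathbb E\Big(\sum_eZ_e\Big)^4, \tag{A.1}
$$

and Heyde and Brown (1970) give

$$
\Delta\Big(\sum_eZ_e\Big)\le C\left\{\frac{\sum_e\mathbb EZ_e^4+\mathbb E(Q^*-\sigma^2)^2}{\sigma^4}\right\}^{1/5}. \tag{A.2}
$$

*Reduction.* For part (a), assume $\sum_v\mathbb Ef_v^4<\infty$. Partial sums over finite subsets of $V$ converge to $W$ in $L^2$, and a bound on $\Delta$ passes to this limit. We may therefore take $V$ finite and $E=\{1,\dots,M\}$.

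*Conditionally centered increments.* Let $\mathcal G_e=\sigma(\omega_1,\dots,\omega_e)$ and

$$
a_{v,e}=\mathbb E[f_v\mid\mathcal G_e]-\mathbb E[f_v\mid\mathcal G_{e-1}].
$$

By independence, $a_{v,e}$ is $\mathcal F_v$-measurable, and it vanishes unless $e\in E_v$. Write $a_v=(a_{v,e})_e\in\mathbb R^M$, $Z=\sum_va_v$, and $Q=|Z|^2$. Then $W=\sum_eZ_e$, $\mathbb EZ=0$, and $\mathbb EQ=\sigma^2$. By (A.1),

$$
\Lambda:=\sum_v\mathbb E|a_v|^4\le C\sum_v\mathbb Ef_v^4 .
$$

Each $Z_e$ is a sum of at most $k$ nonzero terms, so

$$
\sum_e\mathbb EZ_e^4\le k^3\sum_{v,e}\mathbb Ea_{v,e}^4\le k^3\Lambda. \tag{A.3}
$$

*Law of large numbers for $Q$.* Apply Lemma A.2(b) with $g_{uv}=\langle a_u,a_v\rangle$.

Put $b_{uv}=\sum_{e\in E_u\cap E_v}a_{u,e}^2$. Then $b_{uv}\le|a_u|^2$ and $\sum_vb_{uv}\le k|a_u|^2$. Also $g_{uv}^2\le b_{uv}b_{vu}\le(b_{uv}^2+b_{vu}^2)/2$. Hence

$$
\sum_{u,v}\mathbb Eg_{uv}^2\le\sum_{u,v}\mathbb Eb_{uv}^2\le k\Lambda. \tag{A.4}
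$$

Since $a_u$ is $\mathcal F_u$-measurable and $\mathbb EZ=0$, we have $G_u=\langle a_u,P_uZ\rangle$, where $P_u$ acts coordinatewise. Consider the map $Y\mapsto(P_uY)_{u\in V}$ from $L^p(\Omega;\mathbb C^M)$ to $L^p(\Omega\times V;\mathbb C^M)$, with counting measure on $V$ and the Euclidean norm on $\mathbb C^M$. Its norm is at most $\sqrt k$ for $p=2$ by Lemma A.1, and at most $2$ for $p=\infty$. Riesz–Thorin interpolation at $p=4$ gives

$$
\sum_u\mathbb E|P_uZ|^4\le4k\,\mathbb E|Z|^4=4k\,\mathbb EQ^2 .
$$

By Cauchy–Schwarz,

$$
\sum_u\mathbb EG_u^2\le\sum_u\mathbb E\big[|a_u|^2|P_uZ|^2\big]\le2\,(k\Lambda\,\mathbb EQ^2)^{1/2}. \tag{A.5}
$$

Put $\ell=k^3\Lambda/\sigma^4$ and $y=\operatorname{Var}(Q)/\sigma^4$, which is finite. Lemma A.2(b), (A.4), and (A.5) give

$$
y\le16\sqrt{\ell(1+y)}+4\ell\le16\sqrt\ell+\tfrac12y+132\ell .
$$

Thus $y\le32\sqrt\ell+264\ell$.

*Conclusion of (a).* The difference $Q-Q^*$ is a sum of martingale differences, so $\mathbb E(Q-Q^*)^2\le\sum_e\mathbb EZ_e^4$. Combining this with (A.2), (A.3), and the bound on $y$ yields $\Delta(W)\le C(\sqrt\ell+\ell)^{1/5}$. This proves (a) when $\ell\le1$. When $\ell>1$, use $\Delta(W)\le1$.

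*Proof of (b).* Fix $\epsilon>0$. Let $f'_v$ be $f_v\mathbf 1\{|f_v|\le\epsilon\sigma\}$ minus its mean, and put $W'=\sum_vf'_v$. Lemma A.2(a) and the Lindeberg condition give $\operatorname{Var}(W-W')=o(\sigma^2)$. In particular, $\operatorname{Var}W'/\sigma^2\to1$. Moreover, $\sum_v\mathbb E(f'_v)^4\le4\epsilon^2\sigma^2\sigma_0^2$.

By (a), $\limsup\Delta(W')\le C'\epsilon^{1/5}$, where $C'$ depends only on the bounds on $k$ and $\sigma_0/\sigma$. Since $(W-W')/\sigma\xrightarrow{p}0$, the same bound holds for $\limsup\Delta(W)$. Let $\epsilon\downarrow0$. ∎

### A.3 Proof of Theorem 3.4

The upper bound comes from a zero-free disk for a generating function. This is an established route to normal approximation; see Lebowitz et al. (2016). The induction on ratios below follows the pattern of Dobrushin (1996).

Let $V$ be a finite set of species. Let $\lambda=(\lambda_A)$ be nonnegative rates indexed by the nonempty sets $A\subset V$ with $|A|\le B$. For $J\subset V$ and $\zeta\in\mathbb C$, put

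$$
\Xi_J(\lambda)=\sum_{I\subset J}\zeta^{|I|}\exp\Big(-\sum_{A:A\cap I\ne\emptyset}\lambda_A\Big).
$$

If the set counts are independent Poisson variables with means $\lambda_A$, this equals $\mathbb E\prod_{x\in J}(1+\zeta\mathbf 1\{N_x=0\})$.

**Lemma A.3 (Zero-free disk).** *If $|\zeta|\le1/(2B)$, then for all $\lambda$, all $J$, and all $x\notin J$,*

$$
\Xi_J(\lambda)\ne0,\qquad\left|\frac{\Xi_{J\cup\{x\}}(\lambda)}{\Xi_J(\lambda)}-1\right|\le|\zeta| .
$$

*Proof.* Put $d_x=\sum_{A\ni x}\lambda_A$. Let $\lambda^x$ be obtained from $\lambda$ by setting to zero the rates of all sets containing $x$. The definition gives

$$
\Xi_{J\cup\{x\}}(\lambda)=\Xi_J(\lambda)+\zeta e^{-d_x}\Xi_J(\lambda^x),\qquad
\frac{\partial\Xi_J}{\partial\lambda_A}=\Xi_{J\setminus A}-\Xi_J. \tag{A.6}
$$

We use induction on $|J|$, simultaneously for all $\lambda$. The case $J=\emptyset$ is immediate.

For $J\ne\emptyset$, the induction hypothesis shows that $\Xi_J$ never vanishes. It also shows that $\Xi_{J\setminus A}/\Xi_J$ is a product of at most $B$ factors $(1+z)^{-1}$ with $|z|\le1/(2B)$. Hence

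$$
\left|\frac{1}{\Xi_J}\frac{\partial\Xi_J}{\partial\lambda_A}\right|\le\Big(1-\frac1{2B}\Big)^{-B}-1\le1 .
$$

Integrating along the segment from $\lambda$ to $\lambda^x$ gives $|\Xi_J(\lambda^x)/\Xi_J(\lambda)|\le e^{d_x}$. The first identity in (A.6) completes the induction. ∎

*Variance bounds.* The covariance of $\mathbf 1\{N_x=0\}$ and $\mathbf 1\{N_y=0\}$ is $e^{-d_x-d_y}(e^{d_{xy}}-1)\ge0$. Hence $\sigma_t^2\ge s_t^2$. Lemma A.2(a) gives $\sigma_t^2\le Bs_t^2$.

*Upper bound in (a).* As in Section A.2, it suffices to treat finitely many species $V$, replacing each observed set by its intersection with $V$. Let $X=\sum_{x\in V}\mathbf 1\{N_x=0\}$, with variance $\sigma^2$ and reference variance $s^2\le\sigma^2$. Put $R=1/(4B)$. For $|z|\le R$ we have $|e^z-1|\le1/(2B)$. By Lemma A.3, the function

$$
\kappa(z)=\log\mathbb Ee^{z(X-\mathbb EX)},\qquad\kappa(0)=0,
$$

is analytic on this disk.

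Finner's (1992) inequality states that, under (A1), nonnegative $\mathcal F_v$-measurable variables $h_v$ satisfy

$$
\mathbb E\prod_vh_v\le\prod_v(\mathbb Eh_v^k)^{1/k}.
$$

It bounds the moment generating function by that of the reference experiment. Using also $e^y\le1+y+y^2$ for $|y|\le1$, we obtain

$$
\operatorname{Re}\kappa(z)\le\frac1B\sum_{x\in V}\log\mathbb E\exp\big\{B\operatorname{Re}(z)\big(\mathbf 1\{N_x=0\}-e^{-d_x}\big)\big\}\le BR^2s^2 .
$$

By the Borel–Carathéodory coefficient inequality, the $j$th Taylor coefficient of $\kappa$ has modulus at most $2Bs^2R^{2-j}$. Summing over $j\ge3$ gives, for real $u$ with $|u|\le\sigma R/2$,

$$
\left|\kappa(iu/\sigma)+\frac{u^2}2\right|\le\frac{16B^2|u|^3}{\sigma}.
$$

For $|u|\le\sigma/(64B^2)$, the right side is at most $u^2/4$. In that range,

$$
\big|e^{\kappa(iu/\sigma)}-e^{-u^2/2}\big|\le16B^2\sigma^{-1}|u|^3e^{-u^2/4}.
$$

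Esseen's smoothing inequality yields $\Delta(X)\le CB^2/\sigma$. The same bound holds for $|V|-X$, the number of observed species.

*Lower bound in (a).* By Chebyshev's inequality, at most $4\sigma_t+1$ integers carry probability at least $3/4$. Thus $S_t$ has an atom of mass at least $3/\{4(4\sigma_t+1)\}$. The distance to a continuous distribution function is at least half this mass.

*Proof of (b).* Write $S_t=K_{\Pi_t}$, where $\Pi$ is the arrival process. Fix $c>0$ and put $t_\pm=n\pm c\sqrt n$. The event $\Pi_{t_-}\le n\le\Pi_{t_+}$ has probability at least $1-C/c^2$ for large $n$. On this event, $|K_n-S_n|\le S_{t_+}-S_{t_-}$. For large $n$,

$$
\mathbb E(S_{t_+}-S_{t_-})\le2c\sqrt n\sum_xp_xe^{-3np_x/4}.
$$

Any fixed finite set $J$ of species contributes $o(1)$ to the right side. For the rest, Cauchy–Schwarz and $de^{-d/2}\le1-e^{-d}$ give

$$
\sqrt n\sum_{x\notin J}p_xe^{-3np_x/4}\le\Big(\sum_{x\notin J}p_x\Big)^{1/2}\Big(\sum_xnp_xe^{-3np_x/2}\Big)^{1/2}\le\Big(\sum_{x\notin J}p_x\Big)^{1/2}s_n .
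$$

By (2.1), the coefficient of $s_n$ can be made arbitrarily small. Letting $c\to\infty$ afterwards gives $K_n-S_n=o_p(\sigma_n)$. Finally, $|(1-p)^n-e^{-np}|\le p$ implies $|\mathbb EK_n-\mathbb ES_n|\le B$. Part (a) completes the proof. ∎

### A.4 Proofs of Theorems 4.1 and 4.2

*Proof of Theorem 4.1.* We have $U-\hat U_H=\sum_x\xi_x$, where

$$
\xi_x=\mathbf 1\{N_x=0,\ N'_x>0\}-H(N_x).
$$

These variables satisfy $|\xi_x|\le h$ and $\mathbb P(\xi_x\ne0)\le(1+r)d_x$. Their means and variances are therefore summable, and they depend only on the marginal rates. Moreover, $\sum_x\mathbb E(\xi_x-\mathbb E\xi_x)^4\le4h^2\tau_0^2$. Apply Theorem 3.1(a) with $k=B$. ∎

*Proof of Theorem 4.2(a).* Here $\xi_x=(-r)^{N_x}-\mathbf 1\{N_x+N'_x=0\}$, and both terms have mean $e^{-(1+r)d_x}$. Put

$$
D_{xy}=d_x+d_y-2d_{xy},\qquad\psi(d)=e^{-(1-r^2)d}-e^{-(1+r)d}\ge0 .
$$

The variables $N_{xy}$ and $N_x+N_y-2N_{xy}$ are independent Poisson with means $d_{xy}$ and $D_{xy}$. Thus

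$$
\mathbb E(-r)^{N_x+N_y}=e^{-(1+r)D_{xy}-(1-r^2)d_{xy}}.
$$

The other three products in the expansion of $\xi_x\xi_y$ each have mean $e^{-(1+r)(D_{xy}+d_{xy})}$, with signs $-,-,+$. This recovers the variance formula of Eriksson (2026):

$$
\tau^2=\sum_{x,y}\psi(d_{xy})e^{-(1+r)D_{xy}},\qquad\tau_0^2=\sum_x\psi(d_x). \tag{A.7}
$$

All terms are nonnegative, so $\tau^2\ge\tau_0^2$. Lemma A.2(a) gives $\tau^2\le B\tau_0^2$. Theorem 4.1 with $h=1$ gives the bound on $\Delta$.

*Bias in (b).* Put $\theta=1-\delta$, and let $g_{xy}$ be the summand in (4.1). Since $\mathbb Ew(N_{xy})=\psi(d_{xy})$,

$$
\mathbb Eg_{xy}=\psi(d_{xy})e^{-(1+\theta r)D_{xy}} .
$$

For $D\ge0$ and $\theta\ge1/2$,

$$
0\le e^{-(1+\theta r)D}-e^{-(1+r)D}\le\delta\,rDe^{-rD/2}e^{-D}\le\delta e^{-D}.
$$

By (A.7), it suffices to show that

$$
\sum_{x,y}\psi(d_{xy})e^{-D_{xy}}\le2B\tau_0^2. \tag{A.8}
$$

The function $\chi(d)=e^{2d}\psi(d)=e^{(1+r^2)d}-e^{(1-r)d}$ is convex on $[0,\infty)$ and vanishes at zero. Hence (2.1) gives $\sum_y\chi(d_{xy})\le B\chi(d_x)$. If $d_y\ge d_x$, then $D_{xy}\ge2(d_x-d_{xy})$. Therefore

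$$
\sum_{y:d_y\ge d_x}\psi(d_{xy})e^{-D_{xy}}\le e^{-2d_x}\sum_y\chi(d_{xy})\le B\psi(d_x).
$$

Summing over $x$ and using symmetry proves (A.8).

*Variance in (b).* Since $|w(j)|\le2r^j\mathbf 1\{j\ge1\}$,

$$
|g_{xy}|\le2r^{N_x}\theta^{N_x-N_{xy}}\mathbf 1\{N_{xy}\ge1\}.
$$

For each $j\ge0$, at most $B(j+1)$ species $y$ satisfy both $N_{xy}\ge1$ and $N_x-N_{xy}\le j$. Indeed, fix $\min\{j+1,N_x\}$ of the observations containing $x$. Every such $y$ occurs in at least one of them. Writing $\theta^i=(1-\theta)\sum_{j\ge i}\theta^j$, we obtain

$$
\sum_y\theta^{N_x-N_{xy}}\mathbf 1\{N_{xy}\ge1\}\le B(1-\theta)\sum_{j\ge0}(j+1)\theta^j=\frac B\delta .
$$

Consequently,

$$
\sum_y|g_{xy}|\le\frac{2B}\delta r^{N_x}\mathbf 1\{N_x\ge1\},\qquad
\sum_yg_{xy}^2\le\frac{4B}\delta r^{2N_x}\mathbf 1\{N_x\ge1\}.
$$

The first bound is $\mathcal F_x$-measurable, so it also bounds $|G_x|$ in Lemma A.2(b). Moreover,

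$$
\mathbb E\big[r^{2N_x}\mathbf 1\{N_x\ge1\}\big]=e^{-(1-r^2)d_x}-e^{-d_x}\le\psi(d_x). \tag{A.9}
$$

For any finite set of species, Lemma A.2(b) bounds the variance of the corresponding part of (4.1) by

$$
\frac{32B^3\tau_0^2}{\delta^2}+\frac{16B^3\tau_0^2}{\delta}\le\frac{40B^3\tau_0^2}{\delta^2}.
$$

These partial sums converge almost surely and in $L^1$. Fatou's lemma gives the same bound for $\hat V_\delta$.

*Proof of (c).* We have $\mathbb E\hat V^{\mathrm{ref}}=\tau_0^2$. Lemma A.2(a) and (A.9) give $\operatorname{Var}\hat V^{\mathrm{ref}}\le4B\tau_0^2$. Since $\tau_0^2/B\ge\tau^2/B^2\to\infty$, it follows that $\hat V^{\mathrm{ref}}/\tau_0^2\xrightarrow{p}1$.

Thus, with probability tending to one, $\hat\delta$ equals one of at most two deterministic values $\delta$, each of order $\tau_0^{-1/2}$. For either value, part (b) and $\tau_0\le\tau$ give

$$
\mathbb E\left|\frac{\hat V_\delta}{\tau^2}-1\right|\le\frac{CB^{3/2}\tau_0^{3/2}}{\tau^2}\le C\Big(\frac{B^3}{\tau}\Big)^{1/2}\to0 .
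$$

Hence $\hat V/\tau^2\xrightarrow{p}1$. Part (a) and Slutsky's lemma give the coverage statement. ∎

### A.5 Proof of Theorem 4.3

Put $f(j)=\mathbf 1\{j=1\}-\alpha_t\mathbf 1\{j\ge1\}$ and $W_t=\sum_xf(N_x)=Y_t-\alpha_tS_t$. Then $\mathbb EW_t=0$ and $0\le\alpha_t\le1$. The values of $f$ lie in an interval of length one, and $f(0)=0$. Hence

$$
\sum_x\mathbb E\{f(N_x)-\mathbb Ef(N_x)\}^4\le\sum_x\operatorname{Var}f(N_x)\le\mathbb ES_t,\qquad\gamma_t^2\le B\,\mathbb ES_t. \tag{A.10}
$$

Let $I_t=\{y:1\le d_y<2\}$. Under (B2), $|I_t|\sim(1-2^{-\alpha})\nu(1/t)$, and Karlin (1967) gives $\mathbb ES_t\sim\Gamma(1-\alpha)\nu(1/t)$. Thus $|I_t|\asymp\mathbb ES_t\to\infty$.

*Lower bound on the variance.* Define the Charlier variables $q_{j,y}$ by

$$
(1+z)^{N_y}e^{-zd_y}=\sum_{j\ge0}q_{j,y}\frac{z^j}{j!}.
$$

For $j\ge1$ they have mean zero and variance $j!\,d_y^j$. For $z>-1$, the left side is the likelihood ratio for multiplying the rates of all sets containing $y$ by $1+z$.

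A Poisson variable $N$ with mean $d$ has $\mathbb Ef(N)=m(d)$, where $m(d)=(d+\alpha_t)e^{-d}-\alpha_t$. Therefore

$$
\mathbb E\big[f(N_x)(1+z)^{N_y}e^{-zd_y}\big]=m(d_x+zd_{xy}).
$$

Differentiating $j\ge1$ times at $z=0$ gives

$$
(-1)^{j+1}\mathbb E[f(N_x)q_{j,y}]=d_{xy}^j\,(j-\alpha_t-d_x)e^{-d_x}. \tag{A.11}
$$

Take $j=4+\lceil\log B\rceil$ and $y\in I_t$. For $x=y$, the right side of (A.11) is at least $d_y^je^{-2}$. For every $x$, it is at least $-d_{xy}^je^{-j}$, because the minimum of $(j-\alpha_t-d)e^{-d}$ over $d$ is $-e^{-(j-\alpha_t+1)}$. By (2.1), $\sum_xd_{xy}^j\le Bd_y^j$. Summing (A.11) over $x$ thus gives

$$
(-1)^{j+1}\operatorname{Cov}(W_t,q_{j,y})\ge d_y^j(e^{-2}-Be^{-j})\ge\frac{1}{2e^2}.
$$

Lemma A.2(a) gives $\operatorname{Var}\sum_{y\in I_t}q_{j,y}\le B\,j!\,2^j|I_t|$. By Cauchy–Schwarz,

$$
\gamma_t^2\ge\frac{|I_t|}{4e^4B\,j!\,2^j}.
$$

Together with (A.10), this proves $\gamma_t^2\asymp\mathbb ES_t$.

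*Limit law.* Theorem 3.1(a) and (A.10) now give $W_t/\gamma_t\xrightarrow{d}N(0,1)$. On the event $S_t>0$, whose probability tends to one,

$$
\log\frac{\hat S_T}{S_T}-\beta_t=\log(1+r)\frac{W_t}{S_t}+\log\frac{S_t}{\mathbb ES_t}-\log\frac{S_T}{\mathbb ES_T}.
$$

Lemma A.2(a) gives $\operatorname{Var}S_u\le B\,\mathbb ES_u$ at every time $u$. Hence $S_t/\mathbb ES_t\xrightarrow{p}1$, and the last two terms are $O_p\{(\mathbb ES_t)^{-1/2}\}$. After multiplication by $\mathbb ES_t/\{\gamma_t\log(1+r)\}$, they are $O_p\{1/\log(1+r)\}=o_p(1)$. Slutsky's lemma completes the proof. ∎
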